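\documentclass[11pt]{amsart}

\usepackage{latexsym}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\tth}{\tilde{\vartheta}}
\newcommand{\tal}{\tilde{\alpha}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Reversibility and unbounded superadditivity]{Reversibility and unbounded superadditivity for non-commutative graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\tableofcontents

\begin{abstract}
We exhibit a sequence of quantum channels, each of entanglement-assisted zero-error capacity one bit,
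that makes zero-error communication reversible. Given entanglement and seven uses of a sufficiently late member of the sequence,
a non-commutative graph simulates every other one whose Duan--Severini--Winter Lov\'asz number is not larger.
This yields a zero-error reverse Shannon theorem and an axiomatic characterisation of that number.
We deduce that two channels of capacity one bit, the least positive value, can have arbitrarily large joint capacity.
Using a continuum of quantisations of the Lov\'asz number, we show that, among any number of channels,
the coalitions for which this happens can be prescribed at will.
\end{abstract}


\section{Introduction}\label{s_intro}

Shannon \cite{shannon} showed that the rate at which a classical channel transmits information without error is
determined by its confusability graph $G$, and Lov\'asz \cite{lo} bounded this rate by a
multiplicative and efficiently computable parameter $\vartheta(G)$.
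The bound is not always attained and the capacity is not additive \cite{haemers, alon}.
Alon \cite{alon} asked whether the capacity of two channels used together is at least bounded by some function of
their individual capacities.

For a quantum channel, the confusability graph is replaced by an operator system $\cl S$, called a
\emph{non-commutative graph} \cite{dsw}. Without assistance, additivity fails as badly as it can:
two channels of zero capacity may have positive joint capacity \cite{duan, cch}.
The Lov\'asz number has more than one extension to this setting. Duan, Severini and Winter \cite{dsw} introduced a
multiplicative one, $\tth(\cl S)$, and Boreland, Todorov and Winter \cite{btw} found others that can be
better bounds on the unassisted capacity. This raises the question of what, if anything, these numbers measure.

Shared entanglement is the natural place to look for an answer. When small errors are allowed, it makes the
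capacity additive and allows any two channels to simulate each other at the ratio of their capacities \cite{bsst, bdhsw}.
In the zero-error regime it rules out superactivation, since a channel that is not entirely useless
transmits at least one bit. Moreover, the entanglement-assisted zero-error capacity $\Theta_*$
(which we measure in messages per use, so that one bit corresponds to the value $2$) satisfies
\begin{equation}\label{eq_bound}
\Theta_*(\cl S)\leq \tth(\cl S)
\end{equation}
\cite{beigi, dsw}, and equality was long conjectured.
Wang and Duan \cite{wd} showed that (\ref{eq_bound}) can be strict for quantum channels.
Very recently, Li \cite{li} showed that it can be strict for classical channels, and that $\Theta_*$ is not multiplicative.
Mghirbi and Douglas \cite{md} found a continuum of multiplicative monotones for entanglement-assisted simulation of graphs,
answering in the negative a suggestion of Li and Zuiddam \cite{lz} that $\vartheta$ might be the only one.

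This paper has two aims. The first is to show that the conjectured picture is correct up to a catalyst of capacity one bit.
Write $\cl S\preceq \cl T$ if $\cl T$ simulates $\cl S$ with the help of entanglement.
We give explicit non-commutative graphs $\cl H_m$, with $\Theta_*(\cl H_m) = \tth(\cl H_m) = 2$, such that
\begin{equation}\label{eq_main}
\tth(\cl S)\leq \tth(\cl T) \ \Longrightarrow \ \cl S\preceq \cl T\otimes \cl H_m^{\otimes 7}
\ \Longrightarrow \ \tth(\cl S)\leq 2^7\,\tth(\cl T)
\end{equation}
for all $\cl S$ and $\cl T$, as soon as $m$ is large compared with their dimensions.
Thus every quantum channel both simulates and is simulated by a noiseless classical channel with about $\tth(\cl S)$ inputs.
The second aim is to determine how badly additivity fails without the catalyst. We prove that
\begin{equation}\label{eq_super}
\sup\left\{\Theta_*(\cl S\otimes\cl T) : \Theta_*(\cl S) = \Theta_*(\cl T) = 2\right\} = \infty.
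\end{equation}
Since no capacity lies strictly between $1$ and $2$, this is as close to superactivation as entanglement permits.
It answers the analogue of Alon's question for entanglement-assisted quantum channels; the original question,
on classical channels, is not settled here.

The closest earlier results are the following. Duan and Winter \cite{dw} identified $\vartheta(G)$ with the least
no-signalling-assisted capacity of a classical-quantum channel with graph $G$.
Ac\'in, Duan, Roberson, Sainz and Winter \cite{adrsw} showed that $\vartheta(G)$ is the supremum of
$\alpha(G\boxtimes H)/\vartheta(H)$ over graphs $H$; there the auxiliary graph depends on $G$ and its Lov\'asz number is not bounded.
Cubitt et al.\ \cite{cmrssw} characterised the order defined by $\vartheta$ on graphs through a semidefinite relaxation of $\preceq$.
In (\ref{eq_main}) the simulation is exact, and the catalyst is universal and of bounded value.

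The material is arranged as follows. Section \ref{s_def} collects the properties of $\preceq$ and $\tth$ that we need.
In Section \ref{s_sim} we prove (\ref{eq_main}), and deduce that $\tth$ is the only normalised multiplicative monotone
that is bounded on the sequence $(\cl H_m)$.
In Section \ref{s_quant} we define parameters $\vartheta_p$, $1\leq p<\infty$, which agree with $\vartheta$ on graphs and
bound $\Theta_*$ from above. In Section \ref{s_super} we combine these results to prove (\ref{eq_super}) and its
extension to any number of channels. Some problems are listed in Section \ref{s_oq}.


\section{Definitions and basic properties}\label{s_def}

All Hilbert spaces are finite dimensional. We write $\cl L(H)$ for the algebra of operators on $H$, $M_d = \cl L(\bb{C}^d)$,
$(e_i)$ for the canonical basis of $\bb{C}^d$, and $[d] = \{1,\dots,d\}$.
The norms $\|\cdot\|$ and $\|\cdot\|_p$ are the operator norm and the Schatten $p$-norm.
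Negative powers of a positive operator are taken on its support, and its zeroth power is its support projection.
Tensor factors will be reordered without comment.

A \emph{non-commutative graph} on $H$ is a selfadjoint subspace $\cl S\subseteq\cl L(H)$ containing $I$.
Equivalently, its Hilbert--Schmidt complement $\cl S^{\perp}$ is a selfadjoint space of traceless operators.
The non-commutative graph of a channel with Kraus operators $K_a$ is ${\rm span}\{K_a^*K_b\}$, and every
non-commutative graph arises in this way \cite{dsw}.
For a graph $G$ we let $\cl S_G = {\rm span}\{e_xe_y^* : x\simeq y\}$, where $x\simeq y$ means that $x$ and $y$ are equal or adjacent.
The diagonal algebra $\cl D_N\subseteq M_N$ corresponds to the noiseless classical channel, and $\bb{C}I_N$ to the noiseless quantum channel.
For non-commutative graphs $\cl S_i$ on $H_i$, we have
\begin{equation}\label{eq_perp}
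(\cl S_1\otimes\cl S_2)^{\perp} = \cl S_1^{\perp}\otimes\cl L(H_2) + \cl L(H_1)\otimes\cl S_2^{\perp}.
\end{equation}
Given an operator $A$ defined on $H\otimes K$, we set
$$\Phi_A(X) = A(X\otimes I_K)A^*, \ \ \ X\in\cl L(H).$$

The following is the entanglement-assisted cohomomorphism preorder of \cite{stahlke, lz}.

\begin{definition}\label{d_sim}
Let $\cl S$ and $\cl T$ be non-commutative graphs on $H$ and $H'$, respectively. We write $\cl S\preceq\cl T$ if there exist
Hilbert spaces $K$ and $F$, a non-zero $\rho\in\cl L(K)^+$ and an operator $A : H\otimes K\to H'\otimes F$ such that
$$A^*A = I_H\otimes\rho \ \ \mbox{ and } \ \ \Phi_A(\cl S^{\perp})\subseteq\cl T^{\perp}\otimes\cl L(F).$$
\end{definition}

We may rescale $A$ and restrict $K$ to the support of $\rho$, so that $A = V(I\otimes\rho^{1/2})$ for an isometry $V$ and a state $\rho$.
The sender applies $V$ to her input and to her half of a purification of $\rho$, discards $F$, and sends the rest
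through a channel with graph $\cl T$. The second condition says that inputs distinguishable through $\cl S$ remain
distinguishable to the receiver, who holds the other half.

Let $\tal(\cl S)$ be the largest $M$ with $\cl D_M\preceq\cl S$. Splitting $A$ into $M$ blocks, we see that
$\cl D_M\preceq\cl S$ precisely when there are operators $V_1,\dots,V_M : K\to H\otimes F$ and $\rho\neq 0$ with
\begin{equation}\label{eq_code}
V_i^*V_i = \rho, \qquad V_iV_j^*\in\cl S^{\perp}\otimes\cl L(F) \ \ (i\neq j).
\end{equation}
(The relations $V_i^*V_j = 0$ can be arranged by replacing $V_i$ with $V_i\otimes e_i$.)
Hence $\tal$ is the entanglement-assisted independence number of \cite{dsw}.
The \emph{entanglement-assisted zero-error capacity} is
$$\Theta_*(\cl S) = \lim_{n\to\infty}\tal(\cl S^{\otimes n})^{1/n} = \sup_{n}\,\tal(\cl S^{\otimes n})^{1/n}.$$

The space $(\cl T\otimes\bb{C}I_N)^{\perp}$ consists of the operators whose partial trace over $\bb{C}^N$ lies in $\cl T^{\perp}$.
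Therefore $\cl S\preceq\cl T\otimes\bb{C}I_N$ if and only if there are $A_1,\dots,A_N : H\otimes K\to H'\otimes F$ and $\rho\neq 0$ with
\begin{equation}\label{eq_side}
\sum_{a=1}^N A_a^*A_a = I_H\otimes\rho, \qquad \sum_{a=1}^N\Phi_{A_a}(X)\in\cl T^{\perp}\otimes\cl L(F) \ \ (X\in\cl S^{\perp}).
\end{equation}

The next lemma is standard.

\begin{lemma}\label{l_basic}
(i) \ \ The relation $\preceq$ is a preorder compatible with tensor products.

(ii) \ $\bb{C}I_N\preceq\cl D_{N^2}$.

(iii) If $\cl S\neq\cl L(H)$ then $\cl D_2\preceq\cl S$.

(iv) \ If $\cl S\neq\cl L(H)$ and $\cl D_M\preceq\cl S\otimes\bb{C}I_6$ then $\Theta_*(\cl S)\geq\lfloor M/36\rfloor$.
\end{lemma}

\begin{proof}
(i) If $A$ and $B$ implement $\cl S_1\preceq\cl S_2$ and $\cl S_2\preceq\cl S_3$, then $(B\otimes I)(A\otimes I)$
implements $\cl S_1\preceq\cl S_3$. Compatibility with tensor products follows from (\ref{eq_perp}).

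(ii) This is teleportation. Let $A : \bb{C}^N\otimes\bb{C}^N\to\bb{C}^{N^2}$ send an orthonormal basis of maximally entangled
vectors to the canonical basis. All diagonal entries of $\Phi_A(X)$ are equal to $\Tr(X)/N$.

(iii) Choose a non-zero selfadjoint $X\in\cl S^{\perp}$, and let $V_1 = |X|^{1/2}$ and $V_2 = \sgn(X)|X|^{1/2}$ in (\ref{eq_code}).

(iv) Let $l = \lfloor M/36\rfloor\geq 1$. By (ii), $\cl D_l\otimes\cl D_{36}\preceq\cl S\otimes\cl D_{36}$. Induction and (iii) give
$\cl D_{l^n}\preceq\cl D_{l^n}\otimes\cl D_{36}\preceq\cl S^{\otimes n}\otimes\cl D_{36}\preceq\cl S^{\otimes(n+6)}$ for all $n$.
\end{proof}

Recall from \cite{dsw} that
$$\tth(\cl S) = \sup_{k\in\bb{N}}\,\max\left\{\|I+W\| : W\in\cl S^{\perp}\otimes M_k, \ I+W\geq 0\right\},$$
and that $\tth(\cl S_G) = \vartheta(G)$. We will use the dual description of $\tth$ in terms of maps.

\begin{definition}\label{d_adm}
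A linear map $\Gamma : \cl L(H)\to\cl L(H)$ is \emph{admissible for} $\cl S$ if $\Gamma-\id$ is completely positive and
$\Gamma(\cl S^{\perp}) = \{0\}$.
\end{definition}

By (\ref{eq_perp}), if $\Gamma_i$ is admissible for $\cl S_i$, $i=1,2$, then $\Gamma_1\otimes\Gamma_2$ is admissible for $\cl S_1\otimes\cl S_2$.
If $Z\in\cl D_N$ has the $N$-th roots of unity on its diagonal, then
\begin{equation}\label{eq_deph}
X\longmapsto X+\sum_{l=1}^{N-1}Z^lXZ^{-l}
\end{equation}
is admissible for $\cl D_N$ and sends $I$ to $NI$.

The following facts are due to \cite{dsw} and \cite{stahlke}. We include a short proof, as we need them in this particular form.

\begin{proposition}\label{p_dsw}
Let $\cl S\subseteq M_d$ and $\cl T$ be non-commutative graphs.

(i) \ \ The supremum defining $\tth(\cl S)$ is attained at $k=d$; in particular, $\tth(\cl S)\leq d^2$.
There exists an admissible map $\Gamma$ with $\Gamma(I) = \tth(\cl S)I$.

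(ii) \ $\tth(\cl S\otimes\cl T) = \tth(\cl S)\tth(\cl T)$ and $\tth(\cl D_N) = N$.

(iii) If $\cl S\preceq\cl T$ then $\tth(\cl S)\leq\tth(\cl T)$. Consequently, $\Theta_*(\cl S)\leq\tth(\cl S)$.
\end{proposition}

\begin{proof}
(i) If $\Gamma$ is admissible, $W\in\cl S^{\perp}\otimes M_k$ and $I+W\geq 0$, then
$I+W\leq(\Gamma\otimes\id)(I+W) = \Gamma(I)\otimes I$. Thus
\begin{equation}\label{eq_weak}
\tth(\cl S)\leq\|\Gamma(I)\|.
\end{equation}
Let $\lambda$ be the maximum for $k=d$; since $\Tr(I+W) = d^2$, we have $\lambda\leq d^2$.
Define $\Psi : \bb{C}I+\cl S^{\perp}\to M_d$ by $\Psi(I) = (\lambda-1)I$ and $\Psi(X) = -X$ for $X\in\cl S^{\perp}$.
Suppose that $I\otimes\sigma+W\geq 0$, where $\sigma\in M_d$ and $W\in\cl S^{\perp}\otimes M_d$.
Taking a partial trace shows that $\sigma\geq 0$. Conjugating by $I\otimes(\sigma+\epsilon I)^{-1/2}$, using the definition of $\lambda$
and letting $\epsilon\to 0$, we obtain $I\otimes\sigma+W\leq\lambda I\otimes\sigma$. This says that $\Psi$ is $d$-positive.
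A $d$-positive map from an operator system into $M_d$ has a completely positive extension \cite[Theorems 6.1 and 6.2]{paulsen},
which we again call $\Psi$. Now $\Gamma = \id+\Psi$ is admissible and $\Gamma(I) = \lambda I$. By (\ref{eq_weak}), $\tth(\cl S) = \lambda$.

(ii) The upper bounds follow from (i), (\ref{eq_deph}) and (\ref{eq_weak}). For the lower bounds, take $I+W$ to be, respectively,
the tensor product of two optimal operators and the all-ones matrix.

(iii) Let $A$ be as in Definition \ref{d_sim}, with $\|\rho\| = 1$, and let $W\in\cl S^{\perp}\otimes M_k$ satisfy $W\geq -I$.
The operator $(\Phi_A\otimes\id)(W)\in\cl T^{\perp}\otimes\cl L(F)\otimes M_k$ has the same non-zero eigenvalues as $W\otimes\rho$.
It is therefore bounded below by $-I$ and has the same largest eigenvalue as $W$.
\end{proof}


\section{The simulation theorem}\label{s_sim}

We first introduce the catalysts and a class of graphs containing them. We then construct the basic simulation,
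and derive (\ref{eq_main}) and its consequences.

\subsection{Graphs determined by one operator}\label{ss_one}

Let $M_k^{\circ}$ be the space of traceless matrices in $M_k$, where $k\geq 2$. For a non-zero selfadjoint operator $Y$ on a Hilbert space $L$, let
$$\cl R_k(Y) = \left(M_k^{\circ}\otimes Y\right)^{\perp}\subseteq M_k\otimes\cl L(L).$$
This is a non-commutative graph, whether or not $Y$ is traceless. For $m\geq 2$, set
$$\Lambda_m = I_m\oplus(-1)\in M_{m+1} \ \ \mbox{ and } \ \ \cl H_m = \cl R_m(\Lambda_m).$$

\begin{proposition}\label{p_cat}
For every $m\geq 2$, we have $\tal(\cl H_m) = \Theta_*(\cl H_m) = \tth(\cl H_m) = 2$.
\end{proposition}

\begin{proof}
A selfadjoint element $W$ of $\cl H_m^{\perp}\otimes M_k$ has the form $\Lambda_m\otimes Z$ with $Z$ selfadjoint,
so its spectrum is symmetric about zero. Hence $W\geq -I$ implies $W\leq I$, and $\tth(\cl H_m)\leq 2$.
Apply Lemma \ref{l_basic} (iii) and Proposition \ref{p_dsw} (iii).
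\end{proof}

Thus $\tth$ sees the eigenvalues of $\Lambda_m$, which are balanced, but not their multiplicities, which are not.
The next definition takes both into account.

\begin{definition}\label{d_dom}
Let $Y_+$ and $Y_-$ be non-zero positive operators on $L_+$ and $L_-$, respectively. The operator $Y = Y_+\oplus(-Y_-)$ is called
\emph{$(\lambda,r)$-dominant} if there is an isometry $\iota : \bb{C}^r\otimes L_-\to L_+$ such that
$$\lambda\,\iota(I_r\otimes Y_-)\iota^*\leq Y_+.$$
\end{definition}

\subsection{The main construction}\label{ss_main}

If $\Gamma$ is admissible for $\cl S$ then the completely positive map $\Gamma-\id$ acts on $\cl S^{\perp}$ as multiplication by $-1$.
Using the identity map on the block $Y_+$ and $\Gamma-\id$ on the block $Y_-$ would therefore send $X\in\cl S^{\perp}$ to $X\otimes Y$.
This violates the condition $A^*A = I\otimes\rho$, which expresses the fact that the sender cannot influence the receiver's half of the state.
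We repair it by means of two Kraus representations of $\Gamma$ that differ in one sign. Their contributions vanish on $\cl S^{\perp}$, while
the parallelogram law shows that they carry exactly the weight needed for the repair.

\begin{proposition}\label{p_key}
Let $\cl S$ be a non-commutative graph on $H$ and let
$$\Gamma(X) = X+\sum_{l=2}^r B_lXB_l^*, \ \ \ X\in\cl L(H),$$
be admissible for $\cl S$, where $r\geq 2$ and $\Gamma(I)\leq\lambda I$. If $Y$ is $(\lambda,r)$-dominant and $k\geq r\dim H$, then
$$\cl S\preceq\cl R_k(Y)\otimes\bb{C}I_6.$$
\end{proposition}

\begin{proof}
Let $E = \bb{C}^r$, and define $U,V : H\otimes E\to H$ by
$$U = \sum_{l=2}^r B_l\otimes e_l^*, \qquad V = I_H\otimes e_1^*.$$
Set $C_{\pm} = U\pm V$. Then $\Phi_U = \Gamma-\id$ and $\Phi_{C_{\pm}} = \Gamma$. In particular, $C_{\pm}C_{\pm}^* = \Gamma(I)\leq\lambda I$, so the operator
\begin{equation}\label{eq_Q}
Q = \frac{1}{2\lambda}\left(C_+^*C_+ + C_-^*C_-\right) = \frac{1}{\lambda}\left(U^*U+I_H\otimes e_1e_1^*\right)
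\end{equation}
satisfies $0\leq Q\leq I$. Define operators on $H\otimes E$ by
$$T_1 = (I-Q)^{1/2}, \qquad T_2 = \frac{1}{\sqrt{2\lambda}}V^*C_+, \qquad T_3 = \frac{1}{\sqrt{2\lambda}}V^*C_-.$$
Since $VV^* = I_H$, we have
\begin{equation}\label{eq_T}
T_2^*T_2+T_3^*T_3 = Q \ \ \mbox{ and } \ \ \sum_{a=1}^3T_a^*T_a = I.
\end{equation}
For $X\in\cl S^{\perp}$, admissibility gives
\begin{equation}\label{eq_van}
\Phi_{T_2}(X) = \Phi_{T_3}(X) = 0 \ \ \mbox{ and } \ \ \Phi_U(X) = -X.
\end{equation}
It follows that, for such $X$,
\begin{equation}\label{eq_tr}
\Tr\Phi_{T_1}(X) = \sum_{a=1}^3\Tr\Phi_{T_a}(X) = \Tr(X\otimes I_E) = 0.
\end{equation}

Let $\iota$ be as in Definition \ref{d_dom}, and write $Y_0 = \lambda\,\iota(I_E\otimes Y_-)\iota^*$, so that $0\leq Y_0\leq Y_+$.
Take $K = E\otimes L_+$ and $L = L_+\oplus L_-$. Define six operators from $H\otimes K = H\otimes E\otimes L_+$ into $H\otimes E\otimes L$ by
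\begin{align*}
A_1 &= T_1\otimes Y_+^{1/2},\\
A_a &= T_a\otimes(Y_+-Y_0)^{1/2}, & a &= 2,3,\\
A_{3+a} &= (T_a\otimes Y_-^{1/2})(U\otimes\iota^*), & a &= 1,2,3.
\end{align*}
Here $U\otimes\iota^*$ maps $(H\otimes E)\otimes L_+$ into $H\otimes(E\otimes L_-)$.
Thus the first three operators have range in $H\otimes E\otimes L_+$, and the last three in $H\otimes E\otimes L_-$.

We verify (\ref{eq_side}). By (\ref{eq_T}) and (\ref{eq_Q}),
\begin{eqnarray*}
\sum_{a=1}^6A_a^*A_a
& = &
(I-Q)\otimes Y_+ + Q\otimes(Y_+-Y_0) + \frac{1}{\lambda}U^*U\otimes Y_0\\
& = &
I_H\otimes\left(I_E\otimes Y_+-\frac{1}{\lambda}e_1e_1^*\otimes Y_0\right).
\end{eqnarray*}
The operator in parentheses is positive, because the left hand side is, and it is non-zero, because $r\geq 2$ and $Y_+\neq 0$.

Let $X\in\cl S^{\perp}$. By (\ref{eq_van}), $\Phi_{A_1}(X) = \Phi_{T_1}(X)\otimes Y_+$ and $\Phi_{A_2}(X) = \Phi_{A_3}(X) = 0$.
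As $\iota$ is an isometry,
$$(U\otimes\iota^*)(X\otimes I_K)(U\otimes\iota^*)^* = \Phi_U(X)\otimes\iota^*\iota = -X\otimes I_E\otimes I_{L_-},$$
and so $\Phi_{A_{3+a}}(X) = -\Phi_{T_a}(X)\otimes Y_-$ for $a = 1,2,3$. Using (\ref{eq_van}) again, we conclude that
$$\sum_{a=1}^6\Phi_{A_a}(X) = \Phi_{T_1}(X)\otimes Y.$$
Embed $H\otimes E$ in $\bb{C}^k$. By (\ref{eq_tr}), the right hand side belongs to $M_k^{\circ}\otimes Y = \cl R_k(Y)^{\perp}$.
\end{proof}

\subsection{Reversibility}\label{ss_rev}

The role of the catalyst is to turn one large eigenvalue into a dominant operator.

\begin{theorem}\label{th_main}
Let $\cl S$ and $\cl T$ be non-commutative graphs on spaces of dimension at most $d$, and let $m\geq 2d^4$.

(i) \ If $\tth(\cl S)\leq\tth(\cl T)$ then
$\cl S\preceq\cl T\otimes\cl H_m\otimes\bb{C}I_6\preceq\cl T\otimes\cl H_m^{\otimes 7}$.

(ii) If $\cl S\preceq\cl T\otimes\cl H_m^{\otimes 7}$ then $\tth(\cl S)\leq 2^7\,\tth(\cl T)$.
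\end{theorem}

\begin{proof}
(i) Let $\lambda = \tth(\cl T)$. By Proposition \ref{p_dsw} (i), there is a map $\Gamma$, admissible for $\cl S$, with $\Gamma(I)\leq\lambda I$.
The map $\Gamma-\id$ has a representation with $d^2$ Kraus operators, some possibly zero; let $r = d^2+1$.

Suppose that $\cl T$ acts on $H'$. By the same proposition, there exists $W\in\cl T^{\perp}\otimes\cl L(F)$, where $\dim F = \dim H'$,
such that $P = I+W$ is positive and $\|P\| = \lambda$. On $(H'\otimes F)\otimes\bb{C}^{m+1}$ consider
\begin{equation}\label{eq_Y}
Y = (P\otimes I_m)\oplus(-I) = W\otimes(I_m\oplus 0)+I\otimes\Lambda_m.
\end{equation}
Here $Y_- = I$ acts on a space of dimension at most $d^2$, while the eigenspace of $Y_+ = P\otimes I_m$ for the eigenvalue $\lambda$
has dimension at least $m\geq rd^2$. Any isometry $\iota$ with range in this eigenspace shows that $Y$ is $(\lambda,r)$-dominant.
Since $m\geq rd$, Proposition \ref{p_key} gives $\cl S\preceq\cl R_m(Y)\otimes\bb{C}I_6$.

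By (\ref{eq_Y}) and (\ref{eq_perp}), for $Z\in M_m^{\circ}$ we have
$$Z\otimes Y = W\otimes\big(Z\otimes(I_m\oplus 0)\big)+I\otimes(Z\otimes\Lambda_m)\in(\cl T\otimes\cl H_m)^{\perp}\otimes\cl L(F).$$
Hence $\cl R_m(Y)\preceq\cl T\otimes\cl H_m$, with $K = \bb{C}$ and with $A$ a permutation of the tensor factors.
Finally, $\bb{C}I_6\preceq\cl D_{36}\preceq\cl D_{64}\preceq\cl H_m^{\otimes 6}$ by Lemma \ref{l_basic}.

(ii) follows from Propositions \ref{p_dsw} and \ref{p_cat}.
\end{proof}

Applied to tensor powers, the theorem gives a zero-error coding theorem and a matching reverse Shannon theorem.
The number of uses of the catalyst does not depend on the block length.

\begin{corollary}\label{c_rst}
Let $\cl S\subseteq M_d$ be a non-commutative graph and $\lambda = \tth(\cl S)$. If $n\in\bb{N}$ and $m\geq 2d^{8n}$, then
\begin{equation}\label{eq_rst}
\cl S^{\otimes n}\preceq\cl D_{\lceil\lambda^n\rceil}\otimes\cl H_m^{\otimes 7}
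\ \ \mbox{ and } \ \
\cl D_{\lfloor\lambda^n\rfloor}\preceq\cl S^{\otimes n}\otimes\cl H_m^{\otimes 7}.
\end{equation}
Moreover, $\lim_{m\to\infty}\Theta_*(\cl S\otimes\cl H_m) = 2\,\tth(\cl S)$.
\end{corollary}

\begin{proof}
We have $\tth(\cl S^{\otimes n}) = \lambda^n\leq d^{2n}$, so (\ref{eq_rst}) follows from Theorem \ref{th_main} (i).
If $n\geq 7$, each of the remaining $n-7$ copies of $\cl H_m$ in $(\cl S\otimes\cl H_m)^{\otimes n}$ transmits a bit. Thus
$$\tal\left((\cl S\otimes\cl H_m)^{\otimes n}\right)\geq 2^{n-7}\lfloor\lambda^n\rfloor\geq 2^{-8}(2\lambda)^n,$$
and so $2^{-8/n}\cdot 2\lambda\leq\Theta_*(\cl S\otimes\cl H_m)\leq\tth(\cl S\otimes\cl H_m) = 2\lambda$.
\end{proof}

\begin{corollary}\label{c_unique}
Let $f$ be a positive function on non-commutative graphs that is monotone for $\preceq$, multiplicative for the tensor product,
and satisfies $f(\cl D_N) = N$ for all $N$. Then $f = \tth$ if and only if $\sup_m f(\cl H_m)<\infty$.
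\end{corollary}

\begin{proof}
Necessity is Proposition \ref{p_cat}. If $f(\cl H_m)\leq c$ for all $m$, then (\ref{eq_rst}) gives
$$c^{-7}\lfloor\tth(\cl S)^n\rfloor\leq f(\cl S)^n\leq c^7\lceil\tth(\cl S)^n\rceil.$$
Take $n$-th roots and let $n\to\infty$.
\end{proof}

\noindent {\bf Remarks. (i) }
These results apply in particular to classical channels. For every graph $G$, both the capacity of $G$ and the
classical communication needed to simulate it become $\log\vartheta(G)$ bits per use in the presence of the catalyst.

\smallskip

{\bf (ii) }
The dimension of the catalyst has to grow. A non-commutative graph $\cl T\subseteq M_k$ satisfies
$\cl T\preceq\bb{C}I_k\preceq\cl D_{k^2}$, so seven uses of a fixed catalyst cannot close a gap in (\ref{eq_bound}).


\section{Further quantisations of the Lov\'asz number}\label{s_quant}

By Proposition \ref{p_dsw} (i) and (\ref{eq_weak}), $\tth(\cl S)$ is the least completely bounded norm of an admissible map.
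We now replace the operator norm by a Schatten norm.

\subsection{Definition and consistency}\label{ss_defp}

Let $1\leq p<\infty$. For a completely positive map $\Gamma$ on $\cl L(H)$, set
$$\|\Gamma\|_{(p)} = \sup\left\{\|(\Gamma\otimes\id)(\sigma)\|_p : \sigma\in\cl L(H\otimes F)^+, \ \|\sigma\|_p\leq 1\right\},$$
where $F$ ranges over all finite dimensional Hilbert spaces. For a non-commutative graph $\cl S$, let
$$\vartheta_p(\cl S) = \inf\left\{\|\Gamma\|_{(p)} : \Gamma \mbox{ is admissible for } \cl S\right\}.$$
The bound obtained below for $p=1$ is closely related to the semidefinite packing number of Duan and Winter \cite{dw};
see also \cite{wd, ll} for bounds of this type. What matters for us is the freedom to vary $p$.

\begin{theorem}\label{th_p}
Let $1\leq p<\infty$, let $\cl S$ and $\cl T$ be non-commutative graphs, and let $G$ be a graph. Then

(i) \ \ $\vartheta_p(\cl S\otimes\cl T)\leq\vartheta_p(\cl S)\vartheta_p(\cl T)$;

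(ii) \ $\Theta_*(\cl S)\leq\vartheta_p(\cl S)$;

(iii) $\vartheta_p(\cl S_G) = \vartheta(G)$.
\end{theorem}

\begin{proof}
(i) Write $\Gamma_1\otimes\Gamma_2 = (\Gamma_1\otimes\id)\circ(\id\otimes\Gamma_2)$.

(ii) By (i), it suffices to prove that $\tal(\cl S)\leq c$ whenever $\Gamma(X) = X+\sum_{l=2}^rB_lXB_l^*$ is admissible and $c = \|\Gamma\|_{(p)}$.
Let $V_1,\dots,V_M$ satisfy (\ref{eq_code}), normalised so that $\Tr\rho^p = 1$.
Set $\sigma_i = V_iV_i^*$ and $\tau_i = (\Gamma\otimes\id)(\sigma_i)$. Then $\|\sigma_i\|_p = 1$, $\|\tau_i\|_p\leq c$ and $\tau_i\geq\sigma_i$.
The row operators
$$W_i = \big(V_i,\ (B_2\otimes I)V_i,\ \dots,\ (B_r\otimes I)V_i\big) : K^r\to H\otimes F$$
satisfy $W_iW_j^* = (\Gamma\otimes\id)(V_iV_j^*)$. This equals $\tau_i$ if $i=j$ and vanishes otherwise.
Hence the projections $W_i^*\tau_i^{-1}W_i$ are mutually orthogonal. Compressing their sum to the first copy of $K$, we obtain
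$$\sum_{i=1}^MV_i^*\tau_i^{-1}V_i\leq I_K.$$
Multiply by $\rho^p$ and take the trace. Since $V_i\rho^pV_i^* = \sigma_i^{p+1}$, this gives
\begin{equation}\label{eq_sum}
\sum_{i=1}^M\Tr\left(\sigma_i^{p+1}\tau_i^{-1}\right)\leq 1.
\end{equation}
The support of $\tau_i$ contains that of $\sigma_i$. By the Cauchy--Schwarz and H\"older inequalities,
\begin{eqnarray*}
1
& = &
\left(\Tr\left(\sigma_i^{(p+1)/2}\tau_i^{-1/2}\,\tau_i^{1/2}\sigma_i^{(p-1)/2}\right)\right)^2\\
& \leq &
\Tr\left(\sigma_i^{p+1}\tau_i^{-1}\right)\Tr\left(\tau_i\sigma_i^{p-1}\right)
\ \leq \ c\,\Tr\left(\sigma_i^{p+1}\tau_i^{-1}\right).
\end{eqnarray*}
Together with (\ref{eq_sum}), this shows that $M\leq c$.

(iii) By \cite[Theorem 3]{lo}, $\vartheta(G)$ is the least $\lambda$ for which there is a matrix $(k_{x,y})$ such that
$k_{x,x} = \lambda$, $k_{x,y} = 0$ whenever $x\not\simeq y$, and $(k_{x,y}-1)$ is positive.
Schur multiplication by such a matrix is admissible for $\cl S_G$. It is $\lambda$ times a unital quantum channel, and
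unital channels are contractive for every Schatten norm. Hence $\vartheta_p(\cl S_G)\leq\vartheta(G)$.

Conversely, let $\Gamma$ be admissible, with $B_l$ as in (ii), and set $k_{x,y} = e_x^*\Gamma(e_xe_y^*)e_y$.
Then $k_{x,y} = 0$ if $x\not\simeq y$, $k_{x,x}\leq\|\Gamma\|_{(p)}$, and
$k_{x,y}-1 = \sum_l(B_l)_{x,x}\overline{(B_l)_{y,y}}$ defines a positive matrix.
Increasing the diagonal entries if necessary, we get $\vartheta(G)\leq\|\Gamma\|_{(p)}$.
\end{proof}

\subsection{Balanced operators}\label{ss_bal}

A non-zero selfadjoint operator $Y$, with positive and negative parts $Y_+$ and $Y_-$, will be called \emph{$p$-balanced} if $\|Y_+\|_p = \|Y_-\|_p$.

\begin{proposition}\label{p_bal}
(i) \ If $Y$ is $p$-balanced then $\Theta_*(\cl R_k(Y)) = \vartheta_p(\cl R_k(Y)) = 2$ for all $k\geq 2$.

(ii) If $Y$ is non-zero, selfadjoint and traceless then $\Theta_*(\{Y\}^{\perp}) = 2$.
\end{proposition}

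\begin{proof}
Suppose that $Y\in\cl L(L)$ is $p$-balanced, and normalise it so that $\Tr Y_+^p = \Tr Y_-^p = 1$. The completely positive map
$$\Psi(X) = \Tr(Y_+^{p-1}X)\,Y_- + \Tr(Y_-^{p-1}X)\,Y_+, \ \ \ X\in\cl L(L),$$
satisfies $\Psi(Y) = -Y$. We claim that $\|\Psi\|_{(p)}\leq 1$.
Let $\sigma\in\cl L(L\otimes F)^+$, and let $X_{\pm}\in\cl L(F)^+$ be the partial trace of $(Y_{\pm}^{p-1}\otimes I)\sigma$ over $L$.
The operators
$$(\Psi\otimes\id)(\sigma) = Y_-\otimes X_+ + Y_+\otimes X_- \ \ \mbox{ and } \ \ Z = Y_+\otimes X_+ + Y_-\otimes X_-$$
have the same $p$-norm, and
$$\|Z\|_p^p = \Tr X_+^p+\Tr X_-^p = \Tr(\sigma Z^{p-1})\leq\|\sigma\|_p\|Z\|_p^{p-1}.$$
The claim follows.

The map $\id_{M_k}\otimes(\id+\Psi)$ is admissible for $\cl R_k(Y)$, so $\vartheta_p(\cl R_k(Y))\leq 2$.
A traceless $Y$ is $1$-balanced, and $\id+\Psi$ is then admissible for $\{Y\}^{\perp}$, so $\vartheta_1(\{Y\}^{\perp})\leq 2$.
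Both statements now follow from Theorem \ref{th_p} (ii) and Lemma \ref{l_basic} (iii).
\end{proof}


\section{Superadditivity}\label{s_super}

The parameters $\tth$ and $\vartheta_p$ certify that a capacity is one bit for different reasons.
We show that channels whose certificates are incompatible can have arbitrarily large joint capacity.

\subsection{Two channels}\label{ss_two}

For $d\geq 2$, let
$$\cl C_d = \{\Delta_d\}^{\perp}\subseteq M_d, \ \ \mbox{ where } \ \Delta_d = {\rm diag}(d-1,-1,\dots,-1).$$
This graph was considered in \cite{dsw}, where it was noted that $\tth(\cl C_d) = d$.
Indeed, $I+\Delta_d\otimes Z\geq 0$ if and only if $-\frac{1}{d-1}I\leq Z\leq I$, and the norm of $I+\Delta_d\otimes Z$ is then at most $d$,
with equality for $Z = I$.

\begin{theorem}\label{th_two}
Let $d\geq 2$ and $m\geq 2d^4$. Then
$$\Theta_*(\cl C_d) = \Theta_*(\cl H_m) = 2, \ \ \mbox{ while } \ \ \Theta_*(\cl C_d\otimes\cl H_m)\geq\lfloor d/36\rfloor.$$
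Moreover, $\Theta_*(\cl C_d\otimes\cl H_m)\to 2d$ as $m\to\infty$.
\end{theorem}

\begin{proof}
The individual capacities are given by Propositions \ref{p_bal} (ii) and \ref{p_cat}.
By Theorem \ref{th_main} (i), $\cl D_d\preceq\cl C_d\otimes\cl H_m\otimes\bb{C}I_6$, and Lemma \ref{l_basic} (iv) gives the lower bound.
The last statement is a case of Corollary \ref{c_rst}.
\end{proof}

\noindent {\bf Remarks. (i) }
For $m = 2d^4$, the joint capacity in bits is of the same order as the number of input qubits.

\smallskip

{\bf (ii) }
The value $2$ cannot be lowered. If $\Theta_*(\cl S)<2$ then $\cl S = \cl L(H)$ by Lemma \ref{l_basic} (iii).
In this case $\cl S\preceq\cl D_1$, and so $\Theta_*(\cl S\otimes\cl T) = \Theta_*(\cl T)$ for every $\cl T$.

\smallskip

{\bf (iii) }
The question in \cite{alon} is phrased in terms of disjoint unions, which correspond to direct sums.
Since $\cl S\otimes\cl T\preceq(\cl S\oplus\cl T)^{\otimes 2}$, we also have $\Theta_*(\cl C_d\oplus\cl H_m)\geq\lfloor d/36\rfloor^{1/2}$.

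\subsection{Coalitions of channels}\label{ss_many}

Alon and Lubetzky \cite{al} constructed classical channels among which prescribed coalitions have a large joint capacity and
the others a comparatively small one. In our setting the separation can be made absolute: the capacity is exactly additive
on the unprivileged coalitions and as large as desired on the privileged ones.

\begin{theorem}\label{th_many}
Let $\mathfrak{F}$ be a non-empty family of subsets of $[n]$, each with at least two elements, that is closed under taking supersets.
For every $c\in\bb{N}$, there exist non-commutative graphs $\cl S_1,\dots,\cl S_n$ such that, for every non-empty $J\subseteq[n]$,
$$\Theta_*\Big(\bigotimes_{j\in J}\cl S_j\Big) = 2^{|J|} \ \mbox{ if } J\notin\mathfrak{F}, \qquad
\Theta_*\Big(\bigotimes_{j\in J}\cl S_j\Big)\geq c \ \mbox{ if } J\in\mathfrak{F}.$$
\end{theorem}

\begin{proof}
Let $U_1,\dots,U_q$ be the maximal subsets of $[n]$ that are not in $\mathfrak{F}$, and set $p_u = q/u$ for $u\in[q]$.
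We will construct operators $Y_j$ that are $p_u$-balanced whenever $j\in U_u$, and let $\cl S_j = \cl R_M(Y_j)$, where $M = 36c$.

Set $b = M(2q)^n$ and fix an integer $w>4qb^{q+1}$. For $t\in[2q]$, let $Z_t$ be $w^{-t^2}$ times the identity matrix of size $w^{4qt}$. Then
\begin{equation}\label{eq_level}
\Tr Z_t^{p_u} = w^{4qu-p_u(t-2u)^2}.
\end{equation}
Call $t$ \emph{critical for} $j$ if $t = 2u$ for some $u$ with $j\in U_u$. Given parameters $x_{j,u}\in[\frac12,2]$, let
$$Z_{j,t} = \begin{cases} x_{j,u}Z_t & \mbox{if } t = 2u \mbox{ is critical for } j,\\ b\,Z_t\otimes I_b & \mbox{if } t \mbox{ is not critical for } j,\end{cases}$$
and
$$Y_{j,+} = \bigoplus_{t=1}^{2q}Z_{j,t}, \qquad Y_{j,-} = \bigoplus_{t=1}^{2q}Z_t, \qquad Y_j = Y_{j,+}\oplus(-Y_{j,-}).$$
If $j\in U_u$ then, by (\ref{eq_level}),
$$w^{-4qu}\left(\Tr Y_{j,+}^{p_u}-\Tr Y_{j,-}^{p_u}\right) = x_{j,u}^{p_u}-1+\epsilon_{j,u},
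\ \ \mbox{ where } \ |\epsilon_{j,u}|\leq\frac{2qb^{q+1}}{w}<\frac12.$$
This is a continuous function of the parameters, negative when $x_{j,u} = \frac12$ and positive when $x_{j,u} = 2$.
By the Poincar\'e--Miranda theorem \cite{miranda}, these functions have a common zero in the cube of parameters. We fix such a zero.

Suppose that $J\notin\mathfrak{F}$, so that $J\subseteq U_u$ for some $u$. By Proposition \ref{p_bal} (i), $\vartheta_{p_u}(\cl S_j) = 2$ for all $j\in J$.
Theorem \ref{th_p} and Lemma \ref{l_basic} (iii) now give $\Theta_*(\bigotimes_{j\in J}\cl S_j) = 2^{|J|}$.

Suppose that $J\in\mathfrak{F}$. Set $Y_{\pm} = \bigotimes_{j\in J}Y_{j,\pm}$ and $Y = Y_+\oplus(-Y_-)$. We claim that $Y$ is $(M,M)$-dominant.
Both $Y_+$ and $Y_-$ are direct sums of scalar blocks indexed by the tuples ${\bf t} = (t_j)_{j\in J}$ in $[2q]^J$.
To each ${\bf t}$ we assign a tuple ${\bf s}$ such that
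\begin{equation}\label{eq_tuple}
\sum_{j\in J}s_j = \sum_{j\in J}t_j, \quad \sum_{j\in J}s_j^2\leq\sum_{j\in J}t_j^2, \quad s_j \mbox{ is not critical for } j \mbox{ for some } j\in J.
\end{equation}
If some $t_j$ is not critical for $j$, take ${\bf s} = {\bf t}$. Otherwise all $t_j$ are even, and they are not all equal, because $J$ is contained in no $U_u$.
Choose $i,j\in J$ with $t_i<t_j$, let $s_i = t_i+1$ and $s_j = t_j-1$, and leave the other entries unchanged.
The sum of squares decreases, and $s_i$ is odd, hence not critical. Thus (\ref{eq_tuple}) holds.

The block ${\bf t}$ of $Y_-$ has eigenvalue $w^{-\sum t_j^2}$ and size $w^{4q\sum t_j}$.
By (\ref{eq_tuple}), the block ${\bf s}$ of $Y_+$ has eigenvalue at least $b2^{-n}\geq M$ times as large, and size at least $b$ times as large.
At most $(2q)^n$ tuples are assigned to a given ${\bf s}$, and their blocks all have the same size.
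Since $b = M(2q)^n$, we can embed $M$ copies of each of them, with mutually orthogonal ranges, in the block ${\bf s}$ of $Y_+$.
This proves the claim.

Apply Proposition \ref{p_key} to $\cl D_M$ and the map (\ref{eq_deph}), for which $\lambda = r = M$.
We obtain $\cl D_M\preceq\cl R_{M^2}(Y)\otimes\bb{C}I_6$. Move the factor $\bb{C}^{M^2}$ into the discarded space $F$.
By (\ref{eq_code}) and (\ref{eq_side}), there are then operators $V_{i,a}$ and $X_{i,i'}\in\cl L(F)$, and a non-zero $\rho$, such that
$$\sum_{a=1}^6V_{i,a}^*V_{i,a} = \rho, \qquad \sum_{a=1}^6V_{i,a}V_{i',a}^* = Y\otimes X_{i,i'} \ \ (i\neq i').$$
Regard $Y_{j,\pm}$ as operators on the space of $Y_j$, and $Y$ as an operator on the tensor product of these spaces, extending them by zero.
Telescoping, we have
$$Y = \sum_{j\in J}\Big(\bigotimes_{l\in J,\,l<j}Y_{l,-}\Big)\otimes Y_j\otimes\Big(\bigotimes_{l\in J,\,l>j}Y_{l,+}\Big).$$
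For $i\neq i'$, we have $e_ie_{i'}^*\otimes Y_j\in\cl S_j^{\perp}$, and hence, by (\ref{eq_perp}),
$$(e_ie_{i'}^*)^{\otimes|J|}\otimes Y\in\Big(\bigotimes_{j\in J}\cl S_j\Big)^{\perp}.$$
The operators $e_i^{\otimes|J|}\otimes V_{i,a}$ therefore show that $\cl D_M\preceq(\bigotimes_{j\in J}\cl S_j)\otimes\bb{C}I_6$.
By Lemma \ref{l_basic} (iv), the capacity of $\bigotimes_{j\in J}\cl S_j$ is at least $c$.
\end{proof}


\section{Open questions}\label{s_oq}

The constructions of Section \ref{s_super} are non-commutative in an essential way, since by Theorem \ref{th_p} (iii)
the parameters that we play against each other all coincide on graphs.

\begin{question}
Is $\Theta_*(\cl S_G\otimes\cl S_{G'})$ bounded by a function of $\Theta_*(\cl S_G)$ and $\Theta_*(\cl S_{G'})$ when $G$ and $G'$ are graphs?
\end{question}

Corollary \ref{c_rst} identifies $\tth$ only as a limit of capacities.

\begin{question}
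Given $\cl S$, is there a finite $m$ with $\Theta_*(\cl S\otimes\cl H_m) = 2\,\tth(\cl S)$?
\end{question}

Theorem \ref{th_main} shows what $\tth$ measures. We have no comparable result for the other quantisations of the Lov\'asz number.

\begin{question}
Do the parameters $\vartheta_p$, or the parameter $\hat{\theta}$ of \cite{btw}, govern zero-error simulation in the presence of some other catalyst?
\end{question}


\end{document}
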